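\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\delE}{\mathit{\Delta}E}
\newcommand{\baru}{\bar u}
\newcommand{\Per}{\mathrm{Per}}
\begin{document}
\title[Energy barrier in the entire metastable regime]{The Cahn-Hilliard energy barrier in the entire metastable regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the energy barrier around the uniform state of the Cahn-Hilliard energy on a large flat torus, in every dimension $d\geq2$ and for every mean value at which that state is metastable. When the torus is large compared to the correlation length, we give a formula for the barrier in terms of radial ground states on $\R^d$, with exponentially small relative error. In the remaining window around the spinodal point we find the leading order behavior, which changes above dimension six. For mean values close to $-1$ we obtain the next term in the estimate of Gelantalis and Westdickenberg.
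\end{abstract}
\maketitle

\section{Introduction}
We derive sharp estimates of the energy needed to leave a metastable uniform state in the Cahn-Hilliard model. In the theory of large deviations \cite{FW}, this energy sets the exponential timescale of nucleation. Gelantalis and Westdickenberg \cite{GW} computed it to leading order when the mean value tends to $-1$. The critical nucleus is then a large ball with a sharp interface.

That limit is one end of the metastable range. As the mean value increases, the nucleus becomes diffuse, and near the other end it can spread over the whole torus. We treat the entire range, uniformly up to both ends.

\subsection{The energy barrier}
Let $d\geq2$ and let $\Omega=[-L/2,L/2]^d$ be the flat torus. We consider
\[
E(u):=\int_\Omega\frac12|\nabla u|^2+G(u)\,dx,\qquad G(u)=\frac14(1-u^2)^2,
\]
on the set $X_\phi$ of functions in $H^1\cap L^4(\Omega)$ with mean $m=-1+\phi$. By symmetry it is enough to take $m\in(-1,0]$. The uniform state is $\baru\equiv m$, and the energy gap of $u$ is $\E(u):=E(u)-E(\baru)$.

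\begin{definition}
If $\baru$ is not a global minimizer, the energy barrier is
\[
\delE:=\inf_\gamma\max_{t\in[0,1]}\E(\gamma(t)),
\]
where $\gamma$ runs over the continuous paths in $X_\phi$ with $\gamma(0)=\baru$ and $\E(\gamma(1))<0$.
\end{definition}

Write $\kappa_b:=G''(b)=3b^2-1$ and $\kappa:=\kappa_m$. This quantity vanishes at the spinodal point $m_s:=-1/\sqrt3$. The second variation at $\baru$ is positive exactly when $\kappa L^2>-4\pi^2$. We call $\baru$ \emph{metastable} if this holds and $\baru$ is not a global minimizer.

\subsection{Heuristics and connections with previous results}
Let $\sigma_d$ be the area of the unit sphere in $\R^d$, let $c_0:=2\sqrt2/3$ and $\xi:=\phi L^{d/(d+1)}$, and set
\begin{gather*}
f_\xi(\nu):=c_0\sigma_d^{1/d}(d\nu)^{(d-1)/d}-4\nu+4\xi^{-d-1}\nu^2,\\
C_*:=\frac{\sigma_dc_0^d}{d}\Big(\frac{d-1}4\Big)^{d-1},\qquad
\xi_d^{d+1}:=\frac{\sigma_dc_0^d(d+1)^{d+1}}{4^dd}.
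\end{gather*}
The function $f_\xi$ is the rescaled energy gap of a sharp droplet of volume $\nu\phi^{-d}$; see \cite{BCK,BGLN,CCELM}. On $(0,\infty)$ it is positive if $\xi<\xi_d$, nonnegative with a single zero if $\xi=\xi_d$, and somewhere negative if $\xi>\xi_d$. Let $C_\xi$ be the value of its local maximum. The main theorem of \cite{GW} states that, as $\phi\to0$,
\begin{equation}\label{gw}
\phi^{d-1}\delE\to C_*\quad\text{if }\xi\to\infty,\qquad
\phi^{d-1}\delE\to C_\xi\quad\text{if $\xi>\xi_d$ is fixed}.
\end{equation}

For general $m$ we replace the sharp droplet by the diffuse nucleus of Cahn and Hilliard \cite{CH}. For a background value $b$, define
\begin{gather*}
W_b(w):=G(b+w)-G(b)-G'(b)w=\frac{\kappa_b}2w^2+bw^3+\frac14w^4,\\
F_b(w):=\int\frac12|\nabla w|^2+W_b(w)\,dx,
\end{gather*}
where the integral is over the domain of $w$, either $\Omega$ or $\R^d$. The mean constraint gives
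\begin{equation}\label{leg}
\E(u)=F_b(u-b)-L^dW_b(m-b)\qquad\text{for all }u\in X_\phi,\ b\in\R.
\end{equation}
For $b\in(-1,m_s)$, let $U_b$ be the positive radial solution of $\Delta U=W_b'(U)$ on $\R^d$ that vanishes at infinity. Its energy and mass are
\[
S(b):=F_b(U_b),\qquad M(b):=\int_{\R^d}U_b\,dx.
\]
A nucleus takes its mass from the background, so $b$ should satisfy
\begin{equation}\label{mass}
b+M(b)L^{-d}=m.
\end{equation}
By \eqref{leg}, the energy gap of the nucleus should then be close to
\[
h(b):=S(b)-L^dW_b(m-b).
\]
This reasoning requires $L$ to be large compared to the correlation length $\kappa^{-1/2}$. When $\kappa L^2$ is bounded, a localized nucleus competes with the lowest Fourier modes of the torus.

\subsubsection{Additional literature}
Gelantalis, Wagner and Westdickenberg \cite{GWW} estimate a related barrier for $\xi<\xi_d$ with relative error $O(\phi^{1/3})$; see \cite{GSWW} for numerics. Spike and droplet equilibria on bounded domains are constructed in \cite{WW,RW}.

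The problem on $\R^d$ without a mean constraint is well understood. We use the variational characterization of $U_b$ from \cite{CGM,BL,BGK}, its uniqueness and nondegeneracy \cite{ST,LR}, and the path of dilations from \cite{JT}. For the limit $b\uparrow m_s$ and the role of dimension six, see \cite{UK,MV,MM}. For the limit $b\downarrow-1$, see \cite{LR} and the formal expansions in \cite{MR}. Our contribution is the identification of the constrained minimax value on the torus.

\subsection{Results}
\begin{thm}[Energy barrier]\label{t:main}
There are $c>0$ and $\Lambda<\infty$, depending only on $d$, with the following property. Suppose that $\kappa L^2\geq\Lambda$ and that $\baru$ is not a global minimizer. Then \eqref{mass} has a largest solution $b_*\in(-1,m)$, and
\begin{equation}\label{main}
\big(1-e^{-c\sqrt\kappa L}\big)\,h(b_*)\leq\delE\leq h(b_*).
\end{equation}
\end{thm}

For the remaining parameters we need some constants. If $d\leq6$ and $\tau>-4\pi^2$, let
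\[
\Psi_d(\tau):=\frac1{18}\inf_v\frac{\big(\int|\nabla v|^2+\tau v^2\,dx\big)^3}{\big(\int v^3\,dx\big)^2},\qquad
\beta_d:=\frac1{18}\inf_{w\neq0}\frac{\|w\|^6_{H^1(\R^d)}}{\|w\|^6_{L^3(\R^d)}},
\]
where $v$ runs over the smooth functions on the unit torus with $\int v=0$ and $\int v^3>0$. If $d\geq7$, let $\beta_d:=S(m_s)$, defined by \eqref{var} below. These numbers are positive by the Sobolev inequality. Finally, let
\[
\mu_d:=\frac{\pi^2d}{12d-11}.
\]

\begin{thm}[Spinodal regime]\label{t:spin}
Fix $\Lambda<\infty$ and let $\tau:=\kappa L^2$. As $L\to\infty$, uniformly for $-4\pi^2<\tau\leq\Lambda$, the state $\baru$ is metastable and
\[
\delE=(1+o(1))\begin{cases}
\Psi_d(\tau)L^{d-6}&\text{if }d\leq6,\\[2pt]
\min\big\{\beta_d,\ \mu_d(\tau+4\pi^2)^2L^{d-6}\big\}&\text{if }d\geq7.
\end{cases}
\]
Moreover, $\Psi_d(\tau)=(\mu_d+o(1))(\tau+4\pi^2)^2$ as $\tau\downarrow-4\pi^2$. If $\tau\leq-4\pi^2$ and $L$ is large, then $\delE=0$.
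\end{thm}

The two theorems together cover every metastable uniform state on a large torus. To compare them with \eqref{gw}, let $y_\xi$ be the solution in $(\frac d{d+1},1)$ of
\begin{equation}\label{y}
\xi^{d+1}y^d(1-y)=\frac{d-1}2C_*=2\xi_d^{d+1}\frac{(d-1)^d}{(d+1)^{d+1}}.
\end{equation}
The left-hand side is decreasing on this interval, and $d^d>2(d-1)^d$. Hence $y_\xi$ exists and is unique for $\xi\geq\xi_d$, and also for $\xi$ slightly smaller.

\begin{corollary}[Expansions]\label{cor}
\begin{enumerate}
\item[(i)] As $\phi\to0$, uniformly over all $L$ for which $\baru$ is not a global minimizer,
\[
\delE=C_\xi\phi^{1-d}+C_\xi'\phi^{2-d}+O(\phi^{3-d}),\qquad
C_\xi':=\frac{(d-1)C_*}{2y_\xi^d}\,(1+y_\xi+y_\xi^2).
\]
\item[(ii)] For fixed $m\in(-1,m_s)$ and $L\to\infty$,
\[
\delE=S(m)+\tfrac12\kappa M(m)^2L^{-d}+O(L^{-2d}).
\]
\item[(iii)] If $L^{-2}\ll\kappa\ll1$, then $\delE=(\beta_d+o(1))\,\kappa^{\max\{3-d/2,\,0\}}$.
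\end{enumerate}
\end{corollary}

\begin{rmrk}[Size of the error]\label{r:opt}
The error in \eqref{main} is optimal up to the value of $c$. For fixed $m\in(-1,m_s)$ and large $L$ we show that $h(b_*)-\delE\geq c(m,d)L^{2-2d}e^{-\sqrt\kappa L}$. We do not determine the best $c$.
\end{rmrk}

\begin{rmrk}[Upper and lower bounds]
As in \cite{GW}, we prove matching bounds, and the isoperimetric inequality on the torus is a basic tool. The lower bound in \cite{GW} follows the volume of the $+1$ phase along a path. We follow the Dirichlet energy, which loses nothing on $\R^d$, and we adapt $b$ in \eqref{leg} to its value. The upper bound comes from dilating or radially translating $U_{b_*}$. The borderline case $\xi\to\xi_d$ needs an additional construction.
\end{rmrk}

\subsection{Notation and organization}
The constants $c,C$ and those implicit in $\lesssim$ and $\sim$ depend only on $d$, unless we say otherwise. We write $\|\cdot\|$ for the $L^2$ norm, $B_r$ for the ball of radius $r$ about $0$, and $w^+:=\max\{w,0\}$. The symmetric decreasing rearrangement of $w^+$, a function on $\R^d$, is denoted by $w^*$. We set
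\[
T(w):=\int|\nabla w|^2\,dx,\qquad P_b(w):=F_b(w)-\frac1dT(w),
\]
and, if $\kappa>0$, $\lambda:=\sqrt\kappa L$ and $\omega:=\lambda^{-d}\phi^{-d-1}$. We argue along sequences with $L\to\infty$ in three regimes:
\begin{itemize}
\item \emph{off-critical:} $\kappa>0$ and $\omega\to0$ (here $\phi$ need not be small);
\item \emph{critical:} $\xi\to\xi_0\in[\xi_d,\infty)$ and $\baru$ is not a global minimizer;
\item \emph{spinodal:} $0<\delta:=\tau+4\pi^2\to\delta_0\in[0,\infty)$.
\end{itemize}
In the first two, $\lambda\phi\to\infty$.

Let $A\subset\Omega$ with $0<|A|<\epsilon_0(d)L^d$, and let $|B_r|=|A|$. We use the inequalities
\begin{align}
\Per(A)&\geq\sigma_dr^{d-1},\label{iso}\\
\Per(A)&\geq\sigma_dr^{d-1}\Big(1+c\min_x\frac{|A\triangle(x+B_r)|^2}{|A|^2}\Big)-\frac{4d|A|}L\label{qiso}
\end{align}
from \cite[theorem 4.4]{MJ} and \cite[subsection 1.4]{GWW}. The standard coarea argument turns \eqref{iso} into the P\'olya-Szeg\H{o} inequality: $T(w^*)\leq T(w^+)$ if $|\{w>0\}|<\epsilon_0L^d$.

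Section \ref{s:nuc} collects properties of $U_b$. Sections \ref{s:low} and \ref{s:up} contain the lower and upper bounds, and section \ref{s:pf} combines them. The appendix proves the uniform estimates on $U_b$.

\section{The critical nucleus on $\R^d$}\label{s:nuc}
Let $b\in(-1,m_s)$, and let $a\leq2$ be the largest zero of $W_b'$. The substitution $U(x)=3|b|V(3|b|x)$ turns $\Delta U=W_b'(U)$ into $-\Delta V=-V^3+V^2-\kappa_bV/(9b^2)$, with last coefficient in $(0,2/9)$. We quote two facts about this equation.
\begin{itemize}
\item There is exactly one positive radial solution $U=U_b$ that vanishes at infinity. It is decreasing and less than $a$, and the kernel of $-\Delta+W_b''(U)$ is spanned by the $\partial_iU$ \cite[theorem 2]{LR}. By the implicit function theorem, $b\mapsto U_b\in H^1\cap L^\infty$ is $C^1$.
\item $U$ and $\nabla U$ decay exponentially, and $U$ minimizes $T$ among all $w\neq0$ with $P_b(w)=0$ \cite{CGM,BL,BGK}. (The form of $W_b$ outside $[0,a]$ is immaterial, because truncation to $[0,a]$ increases neither $T$ nor $W_b$.)
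\end{itemize}
In particular $T(U)=dS(b)$. If $P_b(w)<0$, then $P_b(tw)=0$ for some $t\in(0,1)$. Also $P_b(tU)<0$ for $t$ slightly larger than $1$. Hence
\begin{equation}\label{var}
S(b)=\frac1d\inf\{T(w):w\in H^1\cap L^4(\R^d),\ P_b(w)<0\}.
\end{equation}
For $d\geq7$ this formula defines $S(m_s)$. The condition $P_b(w)<0$ is stable under multiplying $w$ by a factor close to $1$, so on $\R^d$
\begin{equation}\label{basic}
T(w)\leq dS(b)\quad\Longrightarrow\quad P_b(w)\geq0.
\end{equation}
Consequently $F_b$ reaches the value $S(b)$ on every path from $0$ to $\{F_b<0\}$.

We have $W_b(w)=\theta^{-4}W_{\theta b}(\theta w)+\frac12(\theta^{-2}-1)w^2$ and $\frac12(\theta^{-2}-1)\geq1-\theta$. Applying \eqref{basic} with background $\theta b$ to $\theta w(\theta x)$ gives, whenever $S(\theta b)$ is defined,
\begin{equation}\label{scal}
T(w)\leq d\,\theta^{d-4}S(\theta b)\quad\Longrightarrow\quad P_b(w)\geq(1-\theta)\|w\|^2.
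\end{equation}
Let $I_k:=\int U^k\,dx$. Since $U$ is a critical point, $S'=3bI_2+I_3$. Testing the equation with $1$ and with $U$, we find
\begin{equation}\label{id}
S'=-\kappa_bM,\qquad\kappa_bI_2+bI_3=(4-d)S,\qquad(d-4)S+bS'=I_2.
\end{equation}

Next we consider the radial translates $U^s(x):=U((|x|-s)^+)$, $s\in\R$. They form a continuous path in $H^1\cap L^4$ that tends to $0$ as $s\to-\infty$. Let
\[
\Gamma(y):=\frac1d-t^{d-1}+\frac{d-1}dt^d,\qquad\text{where }t=(1+y)^+.
\]
This function is monotone on each side of $0$. It satisfies $\Gamma\sim\min\{y^2,1\}$ for $y\leq0$, $\Gamma\sim y^2+y^d$ for $y\geq0$, and $|y\Gamma'|\lesssim\Gamma$.

\begin{lemma}\label{l:trans}
For all $s$, we have $S(b)-F_b(U^s)=\int_{\R^d}|\nabla U|^2\,\Gamma(s/|x|)\,dx\geq0$.
\end{lemma}
\begin{proof}
The function $H:=\frac12U'^2-W_b(U)$ satisfies
\begin{equation}\label{H}
H'=-(d-1)U'^2/r,\qquad H(\infty)=0.
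\end{equation}
Extend $U$ and $H$ as constants to $r<0$. Integration by parts yields
\begin{align*}
F_b(U^s)&=\sigma_d\int_{-s}^\infty(U'^2-H)(r+s)^{d-1}dr\\
&=\sigma_d\int_0^\infty U'^2r^{d-1}\Big(\frac1d-\Gamma(s/r)\Big)dr.\qedhere
\end{align*}
\end{proof}

To state uniform estimates we introduce
\[
\eps_b:=(1+b)\kappa_b,\qquad\ell_b:=(1+b)^{-1}\kappa_b^{-1/2},\qquad N_b:=S(b)/\eps_b.
\]
\begin{lemma}\label{l:gs}
\begin{enumerate}
\item[(i)] As $b\downarrow-1$,
\[
S(b)=C_*(1+b)^{1-d}\Big(1+\tfrac32(d-1)(1+b)+O\big((1+b)^2\big)\Big).
\]
Moreover $U(0)\to2$ and $|U'|\lesssim1$. The radius $R$ with $U(R)=1$ satisfies $(1+b)R\to(d-1)c_0/4$ and $\int_{|r-R|>t}|U'|\,dr\lesssim e^{-ct}$ for all $t\geq0$.
\item[(ii)] As $b\uparrow m_s$, $S(b)=(\beta_d+o(1))\kappa_b^{(3-d/2)^+}$.
\item[(iii)] For all $b\in(-1,m_s)$, we have $\kappa_bM(b)\lesssim\|U\|^2\lesssim N_b\lesssim\kappa_b^2\ell_b^d$. If $d=2$, then also $\|U\|^2\gtrsim N_b$ and $U\lesssim\kappa_b$.
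\end{enumerate}
\end{lemma}
The proof is in the appendix. By (i), (ii) and continuity,
\begin{equation}\label{Sord}
S(b)\sim(1+b)^{1-d}\kappa_b^{(3-d/2)^+}.
\end{equation}
If we move $b$ by at most $\eps_b/5$, it stays in $(-1,m_s)$, and $1+b$, $\kappa_b$, $S(b)$, $N_b$, $\ell_b$ change by bounded factors. We also record that
\begin{equation}\label{small}
W_b(w)\geq\frac{\kappa_b}4w^2\ \text{ for }w\leq\frac{\kappa_b}4,\qquad
0\leq W_b'(w)\leq\kappa_bw\ \text{ for }0\leq w\leq\frac{\kappa_b}4.
\end{equation}
Since $r^dU(r)^2\lesssim\|U\|^2$ and $H\geq0$, it follows from (iii) that
\begin{equation}\label{tail}
U\leq\kappa_b/4\quad\text{and}\quad U'\leq-\sqrt{\kappa_b/2}\;U\qquad\text{for }r\geq C\ell_b.
\end{equation}

\begin{lemma}\label{l:b}
In the off-critical and critical regimes, $b_*$ eventually exists and lies in $\mathcal I:=[m-\eps_m/5,m]$, and $h\geq S(m)$ on $[b_*,m]$. In the off-critical regime, $m-b_*\lesssim\omega\eps_m$. In the critical regime, $(1+b_*)/\phi\to y_{\xi_0}$.
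\end{lemma}
\begin{proof}
By \eqref{id},
\begin{equation}\label{hp}
h'(b)=\kappa_b\big(L^d(m-b)-M(b)\big).
\end{equation}
Thus $h'(m)<0$, and $b_*$ is the largest zero of $h'$ below $m$. In the off-critical regime, $M(b)L^{-d}\lesssim\omega\eps_m$ on $\mathcal I$ by lemma \ref{l:gs}(iii), and the intermediate value theorem applies. In the critical regime, lemma \ref{l:gs}(i) gives
\begin{equation}\label{Masy}
M(b)=(2+o(1))|B_R|=\big(\tfrac{d-1}2C_*+o(1)\big)(1+b)^{-d}.
\end{equation}
Put $b=-1+\phi y$ with $y\in[\frac d{d+1},1]$, so that $b\in\mathcal I$. Then $\phi^dy^dh'(b)/\kappa_b$ converges uniformly to $\xi_0^{d+1}y^d(1-y)-\frac{d-1}2C_*$, which is strictly decreasing and vanishes at $y_{\xi_0}$.
\end{proof}

\section{Lower bounds}\label{s:low}
\subsection{Lower bound in the off-critical and critical regimes}
\begin{prop}\label{p:low}
There is $c=c(d)>0$ such that, in the off-critical and critical regimes, the following eventually holds. If $b_0\in\mathcal I$ and $h\geq S(m)/2$ on $[b_0,m]$, then $\delE\geq(1-e^{-c\lambda})h(b_0)$.
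\end{prop}
The main ingredient is a version of \eqref{basic} on the torus, which we prove after the proposition. Its first term will keep the $L^2$ norm under control along a path.
\begin{lemma}\label{l:torus}
There is $c_1=c_1(d)>0$ with the following property. For every $K\geq1$ there are $c,C>0$, depending on $d$ and $K$, such that
\[
P_b(w)\geq c_1\Big(S(b)-\frac{T(w)}d\Big)\frac{\|w\|^2}{N_b}-e^{-c\sqrt{\kappa_b}L}\kappa_b\|w\|^2
\]
whenever $b\in(-1,m_s)$, $L\geq C\ell_b$, and $w\in H^1\cap L^4(\Omega)$ satisfies $T(w)\leq dS(b)$ and $\|w\|^2\leq KN_b$.
\end{lemma}

\begin{proof}[Proof of proposition \ref{p:low}]
Consider
\[
\mathcal D:=\{u\in X_\phi:T(u)\leq dS(b_0),\ \|u-m\|^2\leq N_{b_0}/c_1\}.
\]
Let $u\in\mathcal D$ and $b\in[b_0,m]$. From $h(b)\geq0$ and \eqref{small} we get $L^d(m-b)^2\leq4S(b)/\kappa_b$. Hence $\|u-b\|^2\leq KN_b$ with $K=K(d)$. Also $L/\ell_b\sim\lambda\phi\to\infty$. So lemma \ref{l:torus} applies to $w=u-b$ if $T(u)\leq dS(b)$. Its error term is at most $e^{-c\lambda}S(m)$ for a smaller $c$, because $\kappa_bN_b\sim S(m)/\phi\leq\lambda S(m)$. We combine the lemma with \eqref{leg} in three cases.
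\begin{itemize}
\item If $T(u)\leq dS(m)$, we take $b=m$. The Poincar\'e inequality gives $\kappa\|u-m\|^2\leq\lambda^2T(u)$, so $\E(u)\geq(\frac1d-\lambda^2e^{-c\lambda})T(u)\geq0$.
\item If $T(u)=dS(b)$ for some $b\in[b_0,m]$, then $\E(u)\geq h(b)-e^{-c\lambda}S(m)>0$.
\item If $\|u-m\|^2=N_{b_0}/c_1$, we take $b=b_0$. Then $c_1\|w\|^2\geq N_{b_0}$, so $\E(u)\geq h(b_0)-e^{-c\lambda}S(m)$.
\end{itemize}
The first two cases show that $\E\geq0$ on $\mathcal D$. Every admissible path therefore leaves $\mathcal D$, and so contains a point of $\mathcal D$ at which one of the two constraints is an equality. At that point $\E\geq(1-2e^{-c\lambda})h(b_0)$. We decrease $c$ once more.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:torus}]
We drop $b$ from $S,N,P,W,\kappa,\ell,\eps$ in this proof.

\underline{Step 1}. We claim that for small $c_1\leq1/8$, every $v$ on $\R^d$ with $T(v)\leq(1+c_1)dS$ satisfies
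\begin{equation}\label{eucl}
P(v)\geq c_1\Big(S-\frac{T(v)}d\Big)^+\frac{\|v\|^2}N-C\Big(\frac{T(v)}d-S\Big)^+\Big(1+\frac{\|v\|^2}N\Big).
\end{equation}
By \eqref{id}, the derivative of $\theta\mapsto\theta^{d-4}S(\theta b)$ is $\theta^{d-5}\|U_{\theta b}\|^2$. For $|\theta-1|\leq\eps/5$ this is $\lesssim N$, and it is $\sim N$ if $d=2$.

If $T(v)\leq dS$, we can therefore apply \eqref{scal} with $\theta=1-c_1(S-T(v)/d)/N$. If $T(v)>dS$ and $d=2$, we apply it with $\theta=1+C(T(v)/d-S)/N$. If $t:=T(v)/(dS)>1$ and $d\geq3$, we apply \eqref{basic} to the dilation of $v$ with Dirichlet energy $dS$, and obtain $P(v)\geq\frac{d-2}2S(t-t^{d/(d-2)})$. Each case gives \eqref{eucl}.

\underline{Step 2}. We rearrange $w$ and choose a radius at which to cut it off. Let $I:=\|w\|^2>0$, and fix $\rho\sim L$ with $|B_\rho|<\epsilon_0L^d$. The P\'olya-Szeg\H{o} inequality for $w-w^*(\rho)$ shows that $\int_{B_\rho}|\nabla w^*|^2\leq T(w)$. For $r\geq\rho/2$ we have $w^*(r)^2\lesssim IL^{-d}\lesssim K\kappa^2(\ell/L)^d$, so $w^*(r)\leq\kappa/4$.

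Let $J(r):=\int_{|x|>r}(w^*)^2$. Let $\vartheta=\vartheta(d,K)>0$ be small, and put $\eta:=2e^{-\vartheta\sqrt\kappa\rho/2}$. Then $\eta<1$ if $L/\ell$ is large. There is $r\in[\rho/2,\rho]$ with
\begin{equation}\label{cut}
\sigma_dr^{d-1}w^*(r)^2=-J'(r)\leq\vartheta\sqrt\kappa\,(J(r)+\eta I).
\end{equation}
Indeed, integrating the opposite inequality would give $\eta I\leq\frac\eta2(1+\eta)I$.

\underline{Step 3}. Define $v:=w^*$ on $B_r$ and $v:=w^*(r)(1-\sqrt\kappa(|x|-r))^+$ outside $B_r$. Set
\[
Y:=I-\int_{B_r}(w^*)^2\geq J(r),\qquad
\Rm:=\int_{|x|>r}|\nabla v|^2+\kappa v^2\lesssim\sqrt\kappa\,r^{d-1}w^*(r)^2.
\]
By \eqref{cut}, $\Rm\lesssim\vartheta\kappa(Y+\eta I)$. We also have $\Rm\lesssim\sqrt\kappa I/L\leq KS\ell/L$. For large $L/\ell$, therefore,
\[
T(v)\leq T(w)+\Rm\leq(1+c_1)dS,\qquad I-Y\leq\|v\|^2\leq2KN.
\]
We use equimeasurability and \eqref{small}, and then \eqref{eucl}:
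\[
P(w)\geq P(v)+\frac\kappa4Y-\Rm\geq c_1\Big(S-\frac{T(w)}d\Big)\frac{I-Y}N+\frac\kappa4Y-CK\Rm.
\]
Here $c_1SY/N=c_1\eps Y\leq\kappa Y/8$. If $\vartheta$ is small enough, then $CK\Rm\leq\kappa(Y+\eta I)/8$. The lemma follows.
\end{proof}

\subsection{Lower bound in the spinodal regime}\label{ss:spin}
In this regime $m\to m_s$. Writing $u=m+L^{-2}v(x/L)$, with $v$ of mean zero on the unit torus, we have $\E(u)=L^{d-6}\mathcal J(v)$, where
\[
\mathcal J(v):=\int\frac12|\nabla v|^2+\frac\tau2v^2+mv^3+\frac{v^4}{4L^2}\,dx.
\]
Decompose $v=v_1+z$. Here $v_1=\sum_ia_i\cos(2\pi x_i+\theta_i)$, and $z=\Pi v$, where $\Pi$ projects onto the eigenspaces of $-\Delta$ with eigenvalue at least $8\pi^2$. On the range of $\Pi$,
\[
\Q(z):=T(z)-4\pi^2\|z\|^2\geq\tfrac12T(z).
\]
Let $X:=\|v_1\|^2=\frac12\sum a_i^2$, and let $z_1=\Pi z_1$ solve $(-\Delta-4\pi^2)z_1=\sqrt3\,\Pi(v_1^2)$. Then $\int v_1^3=0$, and on the range of $\Pi$
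\begin{equation}\label{sq}
\frac12\Q(z)-\sqrt3\int v_1^2z=\frac12\Q(z-z_1)-\frac12\Q(z_1).
\end{equation}
Expanding $v_1^2$ in Fourier modes gives
\begin{equation}\label{amp}
\frac12\Q(z_1)=\frac3{8\pi^2}\Big(\frac1{24}\sum_ia_i^4+\sum_{i<j}a_i^2a_j^2\Big)\leq\frac{X^2}{16\mu_d},
\end{equation}
with equality when all $a_i$ are equal. The function $j(X):=\frac\delta2X-X^2/(16\mu_d)$ has its maximum $\mu_d\delta^2$ at $X=4\mu_d\delta$. Define
\[
\Theta:=\begin{cases}
\Psi_d(\tau)&\text{if }d\leq6,\ \delta_0>0,\\
\mu_d\delta^2&\text{if }d\leq6,\ \delta_0=0,\\
\min\{\mu_d\delta^2,\beta_dL^{6-d}\}&\text{if }d\geq7.
\end{cases}
\]
\begin{prop}\label{p:lows}
In the spinodal regime, $\delE\geq(1-o(1))L^{d-6}\Theta$.
\end{prop}
\begin{proof}
Suppose first that $d\leq6$ and $\delta_0>0$. With $Q:=T(v)+\tau\|v\|^2\geq0$ we have $\mathcal J\geq\frac12Q-|m|(18\Psi_d(\tau))^{-1/2}Q^{3/2}$. Along an admissible path, $Q$ passes through the maximum point of the right-hand side. The maximum value is $\Psi_d(\tau)/(3m^2)$, as required.

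In the other cases $\Theta\to0$. We separate the peaks of $z$ from the rest by setting
\[
\eta:=\Theta^{1/5},\qquad\zeta:=(z-\eta)^+,\qquad z':=\Pi(z-\zeta).
\]
Consider the continuous functional
\[
\N(v):=j(X)+\frac12\Q(z'-z_1)+\frac1dT(\zeta).
\]
Fix $\epsilon\in(0,1)$. We claim that $\mathcal J\geq(1-o(1))\N\geq0$ uniformly on
\[
\{X\leq4\mu_d\delta,\ \N\leq(1-\epsilon)\Theta\}.
\]
This suffices. An admissible path must then leave the set, and it can only do so where $\N=(1-\epsilon)\Theta$, since $\N\geq\Theta$ when $X=4\mu_d\delta$.

On this set $j(X)\geq X^2/(16\mu_d)$. Together with $z=z'+\Pi\zeta$ and \eqref{amp}, this gives $X^2+T(z)\lesssim\N\leq\Theta$. Hence $|v_1|\leq\eta$ and $|\{\zeta>0\}|\lesssim\Theta^{3/5}\to0$. By rearrangement and the Poincar\'e inequality on a small ball,
\[
\|z-z'\|^2\leq\|\zeta\|^2=o(\N).
\]
Furthermore $T(z)\geq T(z')+T(\zeta)$, $z^3\leq\zeta^3+3\eta z^2$ and $v^4\geq\zeta^4$. We expand $v^3$ and use $\tau>-4\pi^2$ and $3m\to-\sqrt3$ to find
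\[
\mathcal J\geq\frac\delta2X+\Big(\frac12\Q(z')-\sqrt3\int v_1^2z'\Big)+\int\Big(\frac12|\nabla\zeta|^2+m\zeta^3+\frac{\zeta^4}{4L^2}\Big)-o(\N).
\]
By \eqref{sq} and \eqref{amp}, it remains to bound the last integral below by $(1-o(1))T(\zeta)/d$.

For $d\leq6$ this follows from $\int\zeta^3\lesssim T(\zeta)^{3/2}$. For $d\geq7$, let $\theta:=m_s/m\to1$ and $w(x):=\theta L^{-2}\zeta^*(\theta x/L)$. Eventually $T(w)\leq\theta^{4-d}L^{d-6}T(\zeta)\leq d\beta_d$, so \eqref{basic} yields
\[
0\leq\theta^{d-4}L^{6-d}P_{m_s}(w)\leq\int\Big(\frac12-\frac1d\Big)|\nabla\zeta|^2+m\zeta^3+\frac{\zeta^4}{4L^2}\,dx.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{s:up}
\begin{prop}\label{p:up}
In the off-critical and critical regimes there is eventually an admissible path on which $\E\leq h(b_*)$. In the spinodal regime there is one on which $\E\leq(1+o(1))L^{d-6}\Theta$.
\end{prop}
In this section, when $\xi$ is bounded, constants may depend on the sequence considered.

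\subsection{Lemmas for the constructions}
The first lemma moves a radial function to the torus. No cutoff is needed, since the restriction of a radial function to $[-L/2,L/2]^d$ satisfies the periodic boundary conditions.
\begin{lemma}\label{l:move}
In the off-critical or critical regime, let $b=b_*$. Let $v\colon\R^d\to[0,2]$ be radial and Lipschitz, with $\int v=o(\kappa L^d)$. Suppose that $v\leq\kappa_b/4$ and $v'\leq-\frac14\sqrt{\kappa_b}\,v$ for $|x|\geq L/2$. Set
\[
D:=\int_{\R^d}v-M(b),\qquad Y:=\int_{\R^d}W_b'(v),\qquad Z:=\int_{\R^d\setminus\Omega}v^2,
\]
and suppose that $|Y|\lesssim\kappa|D|$. If the constant $\alpha$ is such that $u:=b+v|_\Omega+\alpha\in X_\phi$, then
\[
\E(u)-h(b)\leq F_b(v)-S(b)+L^{-d}\Big(|DY|+(1+o(1))\frac{\kappa_b}2D^2\Big)-\frac{\kappa_b}8Z.
\]
\end{lemma}
When $\xi\to\xi_d$, states of negative gap may exist although none of our radial trial functions has negative gap. The second lemma shows how to reach such a state.
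\begin{lemma}\label{l:thr}
Suppose that $L\to\infty$, $\xi\to\xi_0\in[0,\infty)$, and $\baru$ is not a global minimizer. Then $\xi_0\geq\xi_d$. If $\xi_0=\xi_d$ and $u\in X_\phi$ satisfies
\begin{equation}\label{near}
\E(u)\leq o(\phi^{1-d}),\qquad|\{u>0\}|\gtrsim\phi^{-d},
\end{equation}
then $u$ can be joined to a state of negative gap by a path on which $\E\leq o(\phi^{1-d})$.
\end{lemma}

\subsection{Proof of proposition \ref{p:up}}
In the first three cases, $U,S,M,\ell$ refer to $b=b_*$. We apply lemma \ref{l:move} to a path of functions $v$ that starts at $v=0$, which corresponds to $u=\baru$. The hypotheses on $\int v$ and on the tail of $v$ follow from lemma \ref{l:gs}(iii), \eqref{tail} and $\ell\ll L$. Note that $h(b_*)\leq S$ by \eqref{small}.

\underline{Off-critical regime, $d\geq3$}. Take $v=U(\cdot/t)$ for $0\leq t\leq2$. Then $Y=0$, $D=(t^d-1)M$, and
\[
S-F_b(v)=S\Big(1-\frac d2t^{d-2}+\frac{d-2}2t^d\Big)\gtrsim S(t-1)^2.
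\]
At $t=2$ this is at least $2S$. Since $\kappa M^2L^{-d}\lesssim N_b\,\omega\eps_m\sim\omega S=o(S)$, lemma \ref{l:move} gives $\E\leq h(b_*)$ on the path and $\E<0$ at its end.

\underline{Off-critical regime, $d=2$}. Take $v=U^s$ for $s\leq K\ell$, with $K$ a large constant. By \eqref{small} and \eqref{tail}, $U$ is subharmonic for $|x|\geq C\ell$. For $r\geq C\ell$, Caccioppoli's inequality gives
\[
\int_{|x|>2r}|\nabla U|^2\lesssim r^{-2}\|U\|^2\lesssim S\ell^2/r^2.
\]
Thus half of $T(U)$ lies in a ball $B_{C\ell}$, and lemma \ref{l:trans} yields $S-F_b(U^s)\geq S\,\Gamma(s/(C\ell))$. We fix $K$ so that this is at least $2S$ at $s=K\ell$.

Since $U\lesssim\kappa$, $\int W_b'(U)=0$, and $U^s-U$ has one sign, we have $|Y|\lesssim\kappa|D|$. Next, $\int_0^\infty U\,dr\lesssim\kappa\ell$, so
\[
|D|=\pi\Big|\int_0^\infty|U'|\big(((r+s)^+)^2-r^2\big)dr\Big|\lesssim\kappa|s|(\ell+|s|).
\]
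For $s<0$ we also have $|D|\leq M\lesssim\kappa\ell^2$. By \eqref{Sord}, $\kappa^3\ell^4L^{-2}\sim\omega S$. Hence $\kappa D^2L^{-2}\lesssim\omega S\min\{s^2/\ell^2,1\}$, and we conclude as before.

\underline{Critical regime}. Let $y:=y_{\xi_0}$, $f:=f_{\xi_0}$ and $\nu_s:=\frac{d-1}4C_*y^{-d}$. By \eqref{y}, $2\nu_s=\xi_0^{d+1}(1-y)$. Completing the square in $f$ gives, for $t\geq0$,
\begin{align}
f(\nu_s)&=C_*y^{1-d}-\xi_0^{d+1}(1-y)^2,\label{Cxi}\\
f(\nu_st^d)-f(\nu_s)&=-dC_*y^{1-d}\,\Gamma(t-1)+\xi_0^{d+1}(1-y)^2(t^d-1)^2.\label{ft}
\end{align}
The second derivative of \eqref{ft} at $t=1$ is $d(d-1)C_*y^{-d}(d-(d+1)y)<0$. So $\nu_s$ is a nondegenerate local maximum, and \eqref{Cxi} equals $C_{\xi_0}$. As $f'$ is strictly convex, $f$ has exactly one more critical point $\nu_st_1^d$, with $t_1>1$. There $f\leq0$, with equality only if $\xi_0=\xi_d$.

Take $v=U^s$ with $s=(t-1)R$ and $-\infty<t\leq t_1$. We restrict the integral in lemma \ref{l:trans} to $||x|-R|\leq\sqrt R$ and use $|y\Gamma'(y)|\lesssim\Gamma(y)$. With lemma \ref{l:gs}(i) this gives, uniformly in $t$,
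\[
S-F_b(v)\geq(1-o(1))\,dS\,\Gamma(t-1).
\]
For $r>0$ we have
\[
((r+s)^+)^d-r^d=R^d\big((t^+)^d-1\big)\Big(1+O\big(R^{-1}(1+|r-R|)^d\big)\Big).
\]
Let $\chi(w)=w$ or $\chi=W_b'$. The layer cake formula and lemma \ref{l:gs}(i) yield
\begin{align*}
\int\chi(v)-\chi(U)\,dx&=\frac{\sigma_d}d\int_0^\infty\chi'(U)|U'|\big(((r+s)^+)^d-r^d\big)dr\\
&=|B_R|\big((t^+)^d-1\big)\big(\chi(U(0))+o(1)\big).
\end{align*}
Hence $D=(1+o(1))M((t^+)^d-1)$ and $Y=o(1)D$. We also know that $\kappa_b\to2$, $\phi^{d-1}S\to C_*y^{1-d}$, and $\phi^{d-1}M^2L^{-d}\to\xi_0^{d+1}(1-y)^2$. Lemma \ref{l:move} and \eqref{ft} now give
\[
\phi^{d-1}\big(\E(u)-h(b_*)\big)\leq f\big(\nu_s(t^+)^d\big)-f(\nu_s)+o(1)\min\{(t-1)^2,1\}\leq0
\]
for all $t\leq t_1$. By \eqref{Cxi}, $\phi^{d-1}h(b_*)\to f(\nu_s)>0$. So at $t=t_1$ we have $\phi^{d-1}\E(u)\leq f(\nu_st_1^d)+o(1)$. If $\xi_0>\xi_d$, this is negative. If $\xi_0=\xi_d$, the endpoint satisfies \eqref{near}, and we continue the path by lemma \ref{l:thr}.

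\underline{Spinodal regime}. Let $d\leq6$ and $\delta_0>0$. The ratio of the quadratic forms $T+\tau\|\cdot\|^2$ for nearby values of $\tau>-4\pi^2$ is uniformly close to $1$, so $\Psi_d$ is continuous. Fix a smooth $v$ that is almost optimal for the limit of $\tau$, and follow the ray $tv$. The quartic term vanishes in the limit. The gap becomes negative at a bounded $t$, and the maximum of $\mathcal J$ up to that point is
\[
\frac{(T(v)+\tau\|v\|^2)^3}{18(\int v^3)^2}+o(1).
\]

Let $\delta_0=0$, with $d$ arbitrary. Take $v=v_1+z_1$ with equal amplitudes $a_i$, for $0\leq X\leq12\mu_d\delta$. By \eqref{sq} and \eqref{amp},
\begin{equation}\label{landau}
\mathcal J(v_1+z_1)=j(X)+O\big(X^2(X^{1/2}+\delta+L^{-2})\big).
\end{equation}
The maximum is $(1+o(1))\mu_d\delta^2$, and the final value is negative.

Finally, let $d\geq7$. By \eqref{var} there is $w\in C_c^\infty(\R^d)$ with $P_{m_s}(w)<0$ and $T(w)/d$ as close to $\beta_d$ as we like. Take $u=b+w(\cdot/t)$ for $0\leq t\leq2$, where $b=m+O(L^{-d})$ is determined by the mean. By \eqref{leg},
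\[
\E(u)=F_{m_s}(w(\cdot/t))+o(1)\leq\frac{T(w)}d\Big(\frac d2t^{d-2}-\frac{d-2}2t^d\Big)+o(1).
\]
Thus $\delE\leq\beta_d+o(1)$. This covers all cases in the definition of $\Theta$.\qed

\subsection{Proofs of lemmas}
\begin{proof}[Proof of lemma \ref{l:move}]
Let $q:=\int_{\R^d\setminus\Omega}v$. By \eqref{mass}, $\alpha=L^{-d}(q-D)=o(\kappa)$. We integrate the identity
\[
W_b(v+\alpha)=W_b(v)+\alpha W_b'(v)+W_b(\alpha)+\alpha^2v\big(3b+\tfrac32v+\alpha\big)
\]
over $\Omega$ and use \eqref{small} outside $\Omega$. This gives
\[
F_b(u-b)\leq F_b(v)-\frac{\kappa_b}4Z+|\alpha|(|Y|+\kappa_bq)+(1+o(1))\frac{\kappa_b}2L^d\alpha^2.
\]
Since $q|D|\leq\lambda^{-1/2}D^2+\lambda^{1/2}q^2$, the last two terms are at most
\[
L^{-d}\Big(|DY|+(1+o(1))\frac{\kappa_b}2D^2+C\kappa\lambda^{1/2}q^2\Big).
\]
Outside $\Omega$, the function $r^{d-1}v$ decays exponentially along each ray, at a rate $\gtrsim\sqrt\kappa$. A fixed fraction of $q$ therefore comes from points at radial distance at most $\kappa^{-1/2}$ from $\partial\Omega$. These fill a set of measure $\lesssim L^d/\lambda$, so $q^2\lesssim L^dZ/\lambda$ by H\"older's inequality. Thus the term containing $q^2$ is at most $\kappa_bZ/8$, and \eqref{leg} completes the proof.
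\end{proof}

\begin{proof}[Proof of lemma \ref{l:thr}]
Note that $\phi\to0$. We may pass to subsequences.

\underline{Step 1}. We show that a state with $\E(u)<0$ satisfies \eqref{near}. We have $G(u)\geq\frac14(|u|-1)^2$. Hence $E(u)\lesssim\phi^2L^d$ and the mean constraint imply
\begin{equation}\label{vol}
|\{u>-1/2\}|\lesssim\phi L^d.
\end{equation}
The function $W_m(u-m)$ is nonnegative for $u\leq0$, is $\gtrsim1$ for $-\frac12\leq u\leq0$, and is at least $-C\phi$ everywhere. With $V:=|\{u>0\}|$, the coarea formula and \eqref{iso} give
\[
0>\E(u)=F_m(u-m)\geq cV^{(d-1)/d}-C\phi V.
\]
So $V\gtrsim\phi^{-d}$, and \eqref{vol} shows that $\xi_0>0$. From now on $u$ is any state satisfying \eqref{near}. Then $E(u)\lesssim\phi^2L^d\sim\phi^{1-d}$, so \eqref{vol} holds, and we may assume $\phi^d|\{u>0\}|\to\nu\in(0,\infty)$.

\underline{Step 2}. We flatten the two phases. Let $k:=\phi^{1/3}$, let $z$ be the truncation of $u/(1-k)$ to $[-1,1]$, and let $A_0:=\{|z|<1\}$. Then $|A_0|\leq4k^{-2}E(u)=o(\phi^{-d})$. Choose the constant $\alpha$ so that $z+\alpha\in X_\phi$. Outside $A_0$ we have $(u-z)^2\leq(1+o(1))G(u)$, so H\"older's inequality gives
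\[
L^d\alpha^2\leq\int_{\Omega\setminus A_0}G(u)+o(\phi^{1-d}).
\]
In particular $\alpha=O(\phi)$. Consider $u_t:=(1-t)u+t(z+\alpha)$. It satisfies $|\nabla u_t|\leq|\nabla u|/(1-k)$. Outside $A_0$, convexity of $G$ on each side of $[m_s,-m_s]$ gives $G(u_t)\leq(1-t)G(u)+t(1+o(1))\alpha^2$. On $A_0$, moving from $u$ toward $z$ lowers $G$, so
\[
\sqrt{G(u_t)}\leq\sqrt{G(u)}+C\phi\leq(1+C\phi/k)\sqrt{G(u)}.
\]
Altogether $\E(u_t)\leq o(\phi^{1-d})$ for $t\in[0,1]$.

\underline{Step 3}. The function $z\colon\Omega\to[-1,1]$ satisfies
\begin{equation}\label{sharp}
|\{|z|<1\}|=o(\phi^{-d}),\qquad|\{z>-1\}|=(\nu+o(1))\phi^{-d}.
\end{equation}
For any function with these properties, the constant that restores the mean is $\alpha=\phi(1-2\nu\xi_0^{-d-1}+o(1))$, and $E(z+\alpha)=E(z)+L^d\alpha^2+o(\phi^{1-d})$. Define $R$ by $|B_R|=\nu\phi^{-d}$. Then
\begin{equation}\label{ez}
\E(z+\alpha)=E(z)-c_0\sigma_dR^{d-1}+\phi^{1-d}\big(f_{\xi_0}(\nu)+o(1)\big).
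\end{equation}
On the other hand,
\begin{equation}\label{mm}
E(z)\geq\int_{-1}^1\sqrt{2G(l)}\,\Per(\{z>l\})\,dl\geq(1-o(1))c_0\sigma_dR^{d-1}
\end{equation}
by \eqref{iso}. Hence $f_{\xi_0}(\nu)\leq0$, which forces $\xi_0\geq\xi_d$.

Now let $\xi_0=\xi_d$. Then $\nu$ is the unique positive zero of $f_{\xi_d}$, and \eqref{mm} is asymptotically an equality. We apply \eqref{qiso} to a level set with almost minimal perimeter. After a translation, which is a path of constant energy, we get $|\{z>-1\}\triangle B_R|=o(R^d)$. By the Modica-Mortola lower bound \cite{Mo}, the energy of $z$ in $B_{(1+\epsilon)R}$ is at least $(1-o(1))c_0\sigma_dR^{d-1}$ for each $\epsilon>0$. So there is $R'=(1+o(1))R\geq R$ such that the energy of $z$ outside $B_{R'}$ is $o(R^{d-1})$.

\underline{Step 4}. Let $\psi_r(x):=\psi(|x|-r)$, where $\psi$ is a monotone Lipschitz profile that equals $1$ on $(-\infty,0]$, equals $-1$ on $[\sqrt R,\infty)$, and has one-dimensional energy $c_0+o(1)$. We will deform $z$ into $\psi_R$ through functions that satisfy \eqref{sharp} and $E\leq(1+o(1))c_0\sigma_dR^{d-1}$. By \eqref{ez} this proves the lemma, since $u$ and a state of negative gap are then joined to the same function.

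First, by averaging, choose $p_i\in[L/3,2L/3]$ so that the slabs $\{|x_i-p_i|<1\}$ meet $\{z>-1\}$ in measure $\lesssim R^d/L=o(R^{d-1})$. Multiply $z+1$ by $1-t\chi$ for $0\leq t\leq1$, where $\chi:=\max_i(1-|x_i-p_i|)^+$ periodically. The energy changes by $o(R^{d-1})$. We may thus assume that $z=-1$ on the boundary of the fundamental domain $\prod_i[p_i-L,p_i]$.

Next, follow $\max\{z,\psi_r\}$ as $r$ goes from $-\sqrt R$ to $R'$. We have
\[
E(\max\{z,\psi_r\})=E(z)+E(\psi_r)-E(\min\{z,\psi_r\})
\]
and $E(\psi_r)\leq c_0\sigma_d(r^+)^{d-1}+o(R^{d-1})$. The superlevel sets of the minimum, at levels in $(-1,1)$, have measure $|B_{r^+}|+o(R^d)$. As in \eqref{mm}, its energy is at least $c_0\sigma_d(r^+)^{d-1}-o(R^{d-1})$. This gives the required bound.

Then extend $z$ by $-1$ outside the fundamental domain, and follow $\max\{z(\cdot/t),\psi_{R'}\}$ as $t$ decreases from $1$ to $R'/(\sqrt dL)$. This path ends at $\psi_{R'}$. Because $\psi_{R'}=1$ on $B_{R'}$, the energy exceeds $E(\psi_{R'})$ by at most the energy of $z(\cdot/t)$ outside $B_{R'}$. Since $d\geq2$ and $t\leq1$, that energy is $o(R^{d-1})$.

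Finally, follow $\psi_r$ from $r=R'$ to $r=R$. All these deformations are continuous in $H^1\cap L^4$ and preserve \eqref{sharp}.
\end{proof}

\section{Proofs of the main results}\label{s:pf}
\begin{proof}[Proof of theorem \ref{t:main}]
Take $c$ from proposition \ref{p:low}. If no $\Lambda$ works, there is a sequence of counterexamples with $\lambda\to\infty$, and hence $L\to\infty$. Recall that $\omega=\lambda^{-d}\phi^{-d-1}=\kappa^{-d/2}\xi^{-d-1}$. Along a subsequence, either $\omega\to0$, or $\phi\to0$ and $\xi\to\xi_0<\infty$. In the second case $\xi_0\geq\xi_d$ by lemma \ref{l:thr}. The subsequence is therefore off-critical or critical. Lemma \ref{l:b}, proposition \ref{p:low} with $b_0=b_*$, and proposition \ref{p:up} give a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:spin}]
By propositions \ref{p:lows} and \ref{p:up}, $\delE=(1+o(1))L^{d-6}\Theta$ in the spinodal regime. Let $d\leq6$ and $\tau_n\downarrow-4\pi^2$. The case $\delta_0>0$ lets us choose $L_n\to\infty$ so that $\delE/(L_n^{d-6}\Psi_d(\tau_n))\to1$. The case $\delta_0=0$ then gives the asymptotics of $\Psi_d$. The uniform statement follows by passing to subsequences.

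If $\tau<-4\pi^2$, then $\E<0$ on a segment starting at $\baru$, so $\delE=0$. If $\tau=-4\pi^2$ and $L$ is large, the same conclusion follows from \eqref{landau} with $\delta=0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
Parts (ii) and (iii) concern the off-critical regime. By \eqref{hp},
\[
h(b_*)=S(m)+\int_{b_*}^m\kappa_b\big(M(b)-L^d(m-b)\big)db=(1+O(\omega))S(m).
\]
With lemma \ref{l:gs}(ii) this proves (iii). The function $M=-(3bI_2+I_3)/\kappa_b$ is $C^1$. So for fixed $m$ we have $m-b_*=M(m)L^{-d}+O(L^{-2d})$, and (ii) follows.

For (i), step 1 in the proof of lemma \ref{l:thr} uses only that $\phi$ is small, and shows $\xi\gtrsim1$. Hence theorem \ref{t:main} applies, its error is smaller than any power of $\phi$, and $\xi\geq\xi_d-o(1)$. For $y\in[\frac d{d+1},1]$, lemma \ref{l:gs}(i) gives
\[
\phi^{d-1}h(-1+\phi y)=h_0(y)+\phi h_1(y)+O\big(\phi^2(1+\xi^{d+1}(1-y)^2)\big),
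\]
where
\begin{align*}
h_0(y)&:=C_*y^{1-d}-\xi^{d+1}(1-y)^2,\\
h_1(y)&:=\tfrac32(d-1)C_*y^{2-d}+\xi^{d+1}(1-y)^2(1+2y).
\end{align*}
By \eqref{y} and \eqref{Cxi}, we have $h_0'(y_\xi)=0$, $h_0(y_\xi)=C_\xi$, $h_1(y_\xi)=C_\xi'$ and $\xi^{d+1}(1-y_\xi)\lesssim1$. Moreover
\[
h_0''\leq4(1-1/d)^d\xi_d^{d+1}-2\xi^{d+1}\leq-\tfrac12\xi^{d+1},\qquad|h_1'|\lesssim1+\xi^{d+1}|y-y_\xi|.
\]
Thus $\phi^{d-1}h\leq C_\xi+\phi C_\xi'+O(\phi^2)$ on the whole interval, which contains $(1+b_*)/\phi$. This is the upper bound. On $[y_\xi,1]$ we have $\phi^{d-1}h\geq C_*-O(\phi)$. Proposition \ref{p:low} therefore applies with $b_0=-1+\phi y_\xi$ and gives the lower bound.
\end{proof}

\begin{proof}[Proof of remark \ref{r:opt}]
Constants may now depend on $m$. Let $b=b_*$. Since $U<a\leq3|b|$, we have $\Delta U\leq\kappa_bU$. The function $r^{1-d}e^{-\sqrt{\kappa_b}r}$ satisfies the opposite inequality, so $U\gtrsim r^{1-d}e^{-\sqrt{\kappa_b}r}$ for $r\geq1$ by comparison.

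On the off-critical paths of section \ref{s:up}, we showed that $h(b_*)-\E\gtrsim\min\{\varsigma^2,1\}+Z$, with $\varsigma=t-1$ if $d\geq3$ and $\varsigma=s$ if $d=2$. This suffices if $|\varsigma|\geq1/L$. Otherwise $Z\gtrsim U(L/2+3)^2$, and we use $\kappa_b=\kappa+O(L^{-d})$.
\end{proof}

\appendix
\section{Uniform estimates on $U_b$}
We prove lemma \ref{l:gs}. The leading order behavior of $U_b$ in both limits is known \cite{MM,LR}; the short arguments below give the precise statements that we need.

\underline{Part (i)}. Let $\varphi:=1+b$. The positive zeros of $W_b'$ are $a=2-3\varphi^2+O(\varphi^3)$ and $a'=1-3\varphi+3\varphi^2+O(\varphi^3)$. The classical traveling front for a cubic nonlinearity corresponds to the identity
\[
W_b(w)=\frac12p(w)^2-\frac{d-1}\rho\int_0^wp,\qquad p(w):=\frac{w(a-w)}{\sqrt2},\quad\rho:=\frac{\sqrt2(d-1)}{a-2a'}.
\]
We have $\varphi\rho\to(d-1)c_0/4$ and
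\[
S_0:=\frac{\sigma_d}d\rho^{d-1}\int_0^ap=C_*\varphi^{1-d}\big(1+\tfrac32(d-1)\varphi+O(\varphi^2)\big).
\]
Let $w$ be radial and nonincreasing with values in $[0,a]$, and let $r_w(l)\geq0$ be the radius of $\{w>l\}$. The coarea formula gives
\begin{equation}\label{cal}
F_b(w)\geq S_0-\sigma_d\rho^{d-1}\int_0^ap(l)\,\Gamma\big(r_w(l)/\rho-1\big)\,dl,
\end{equation}
with equality if $w'=-p(w)$. The solutions $a/(1+e^{a(|x|-s)/\sqrt2})$, $s\in\R$, of this equation form a path from $0$ to $\{F_b<0\}$. Hence $S\leq S_0$.

By \eqref{H}, $0<H\leq H(0)=-W_b(U(0))\lesssim\varphi$. As $W_b(w)=\frac14w^2((w+2b)^2-2(1-b^2))$, it follows that $U(0)\to2$. It also follows that $|U'|=U(2-U)/\sqrt2+o(1)$ uniformly. Therefore $\int U'^2dr\to c_0$, and
\[
\varphi\gtrsim H(0)=(d-1)\int_0^\infty U'^2\,\frac{dr}r\gtrsim\frac1R.
\]
For $r\geq R$ we have $U'\leq-\sqrt{2W_b(U)}\leq-U/2$. The radius $R_1$ with $U(R_1)=1.9$ satisfies $R-R_1\lesssim1$. In $B_{R_1}$ we have $\Delta(a-U)=U(U-a')(a-U)\geq a-U$. By the maximum principle, $a-U\leq\cosh(r/\sqrt d)/\cosh(R_1/\sqrt d)$ there. These bounds give the exponential localization of $U'$, and also $a-U(0)\lesssim e^{-cR}\lesssim\varphi^2$.

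Now apply \eqref{cal} to $w=U^s$ with $s=\rho-R$. At the level $l=U(r)$, the factor $\Gamma$ is $\lesssim\rho^{-2}(1+|r-R|)^d$. The levels above $U(0)$ have measure $\lesssim\varphi^2$. With lemma \ref{l:trans} we conclude that $S\geq F_b(U^s)\geq(1-C\varphi^2)S_0$. Finally, $dS=T(U)=(1+o(1))\sigma_dc_0R^{d-1}$ shows that $R/\rho\to1$.

\underline{Part (ii)}. Let $d\leq6$ and $Q:=T(w)+\kappa_b\|w\|^2$. By scaling,
\[
F_b(w)\geq\tfrac12Q-|b|\big(18\beta_d\kappa_b^{3-d/2}\big)^{-1/2}Q^{3/2}.
\]
Evaluating this along the path $U^s$ gives $S\geq\beta_d\kappa_b^{3-d/2}/(3b^2)$. For the reverse bound, take $0\leq v\in C_c^\infty$ almost optimal for $\beta_d$. On the ray $t\kappa_bv(\sqrt{\kappa_b}x)$ we have
\[
F_b=\kappa_b^{3-d/2}\Big(\frac{t^2}2\|v\|_{H^1}^2+bt^3\int v^3+O(\kappa_bt^4)\Big),
\]
and $S$ is at most the maximum of $F_b$ before it becomes negative.

For $d\geq7$, \eqref{var} gives $\limsup S(b)\leq S(m_s)$. Conversely, \eqref{scal} with $\theta=m_s/b<1$ gives $S(b)\geq\theta^{d-4}S(m_s)$.

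\underline{Part (iii)}. We have $\kappa_bM=3|b|I_2-I_3\leq3I_2$, and \eqref{Sord} gives $N_b\lesssim\kappa_b^2\ell_b^d$. Near $b=-1$, part (i) shows that $I_2\sim R^d\sim N_b$. By continuity it remains to consider $b\uparrow m_s$, where $N_b\sim S/\kappa_b$.

For $d\geq3$ we use $\kappa_bI_2\leq S+I_3$ from \eqref{id}. If $d\geq6$, then $U\leq2$ and the Sobolev inequality give $I_3\lesssim S^{d/(d-2)}\sim S$. If $3\leq d\leq5$, the Gagliardo-Nirenberg inequality and part (ii) give
\[
I_3\lesssim S^{d/4}I_2^{(6-d)/4}\sim S^{(d-2)/4}(\kappa_bI_2)^{(6-d)/4},
\]
and we apply Young's inequality. In both cases $\kappa_bI_2\lesssim S$.

For $d=2$, \eqref{id} and $P_b(U)=0$ give $2\kappa_bI_2=8S+I_4$. Since $I_4\lesssim T(U)I_2\lesssim\kappa_b^2I_2$, we get $\kappa_bI_2\sim S\sim\kappa_b^2$. Then $\|\Delta U\|^2\lesssim\kappa_b^2I_2+I_4\lesssim\kappa_b^3$, and Agmon's inequality yields $\|U\|_{L^\infty}^2\lesssim\|U\|\,\|\Delta U\|\lesssim\kappa_b^2$.\qed

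\end{document}
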